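# A Direct Proof of Pisier's Theorems on Regular Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pisier's theorem that the space of regular operators on $L_p$ is isometrically the complex interpolation space between $B(L_\infty)$ and $B(L_1)$. Written in terms of $p$-th powers, the definition of regularity says that a concave function lies below a convex one. Any linear form between the two yields the endpoint operator on $L_1$, and the other endpoint is then given by a formula. The proof works directly for infinite matrices and for arbitrary measure spaces. The same separation also gives the Lévy–Pisier extension theorem.

---

In [P1], Pisier identified the complex interpolation spaces of the couple
$$(B(L_\infty,L_\infty),\ B(L_1,L_1))$$
with the spaces of regular operators on $L_p$. By a separate argument, he showed that regular operators defined on a subspace of $L_p$ extend with the same regular norm. Our aim is to simplify the proof of the first theorem. The second one will be a by-product.

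Let $E,F$ be Banach lattices and let $S\subset E$ be a subspace. A linear map $u\colon S\to F$ is *regular* if, for some $C$ and all finite families $(x_k)$ in $S$,
$$\big\|\max_k|ux_k|\big\|_F\le C\,\big\|\max_k|x_k|\big\|_E. \tag{1}$$
The best constant is $\|u\|_r$. For $S=E$ these maps form the space $B_r(E,F)$. Unless stated otherwise, scalars are complex, $1<p<\infty$, $\theta=1/p$ and $1-\theta=1/p'$.

Let $(\Omega,\mu)$ and $(\Omega',\nu)$ be measure spaces, and let $\mathcal E$ be the space of integrable step functions on $\Omega$. As in [P1], operators are identified with their restrictions to $\mathcal E$. Thus $X_0$ (resp. $X_1$) is the space of linear maps from $\mathcal E$ to $L_\infty(\nu)$ (resp. $L_1(\nu)$) which are bounded for the $L_\infty$-norms (resp. the $L_1$-norms), with the operator norm. For the counting measure on $\mathbb N$ these are the matrix spaces $A_0$ and $A_1$, with norms
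$$\|a\|_{A_0}=\sup_i\sum_j|a_{ij}|,\qquad \|a\|_{A_1}=\sup_j\sum_i|a_{ij}|.$$
We write $A_0^n,A_1^n$ for their $n\times n$ versions.

The norm of $T$ in the Calderón product $X_0^{1-\theta}X_1^\theta$ is the infimum of the numbers $c$ such that $|T|\le c\,W^{1-\theta}R^\theta$ for some positive contractions $W\in X_0$, $R\in X_1$. This inequality means
$$|Tx|\le c\,(Wx)^{1-\theta}(Rx)^\theta\qquad(0\le x\in\mathcal E), \tag{2}$$
and for matrices it can be read entry by entry.

The norm of $T$ in $(X_0,X_1)^\theta$ is the infimum of the numbers $c$ such that $T=G'(\theta)$ for a function $G$ of the following kind (see [BL]). It maps the strip $0\le\operatorname{Re}z\le1$ continuously into $X_0+X_1$, is analytic inside, is $O(1+|z|)$, and satisfies
$$\|G(j+is)-G(j+it)\|_{X_j}\le c\,|s-t|\qquad(j=0,1;\ s,t\in\mathbb R).$$

One half of the theorem is the classical inequality
$$\|T\|_{B_r(L_p(\mu),L_p(\nu))}\le\|T\|_{(X_0,X_1)^\theta}. \tag{3}$$
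For completeness we recall its proof, which is Thorin's. On $\mathcal E$, a contraction $U$ in $X_0$ or $X_1$ satisfies (1) with $C=1$ for the corresponding norms. For $X_1$ this follows by writing the $x_k$ on a common partition. Let $G$ be as above with $c=1$. Take integrable step functions $x_k$ on $\Omega$ and $y_k$ on $\Omega'$ such that $x=\max|x_k|$ and $y=\sum|y_k|$ have norm at most $1$ in $L_p$ and $L_{p'}$. For $\delta>0$ the analytic function
$$z\mapsto\sum_k\Big\langle \frac{G(z+i\delta)-G(z)}{i\delta}\,\big(x_kx^{pz-1}\big),\ y_ky^{p'(1-z)-1}\Big\rangle$$
is $O(1+|z|)$ and has modulus at most $1$ on both boundary lines, hence also at $\theta$. Letting $\delta\to0$ gives $|\sum\langle Tx_k,y_k\rangle|\le1$, so that $\|\max|Tx_k|\|_p\le1$. (The last step needs $Tx_k$ to have $\sigma$-finite support. This is automatic: modulo the closure of $L_1$ in $L_1+L_\infty$, the function $G(z)x_k$ is constant on $\operatorname{Re}z=1$, hence everywhere, so $Tx_k$ lies in that closure.)

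For the other half we use the Hahn–Banach theorem in its sandwich form.

**(HB)** *Let $N$ be sublinear on a real vector lattice $V$. Let $\Phi\colon V_+\to\mathbb R$ be superadditive and positively homogeneous, with $\Phi\le N$. Then there is a linear form $\ell$ on $V$ such that $\Phi\le\ell\le N$ on $V_+$.*

Indeed, any linear minorant of the sublinear function $v\mapsto\inf_{h\ge0}\,[N(v+h)-\Phi(h)]$ will do.

We begin with matrices. The proof in [P1], whose main point is credited there to Lust-Piquard, works in dimension $n$. It combines the duality theorem for the complex method with Calderón's description of the interpolation space of the dual couple, and then passes to the limit. A second route is the converse of Schur's test (see [G], [W] and [P2, §§1–2]). There one constructs a strictly positive supersolution of a nonlinear eigenvalue problem, by iteration or by perturbation to a Perron–Frobenius situation. For integral operators, see also Schep's treatment [S1, S2] within the theory of products of function spaces. The proof below needs no duality theorem, no eigenvalue problem and no approximation of the matrix.

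**Theorem 1** ([P1])**.** *The following identities are isometric.*

*(i) $(A_0^n,A_1^n)_\theta=B_r(\ell_p^n,\ell_p^n)$.*

*(ii) $A_0^{1-\theta}A_1^\theta=(A_0,A_1)^\theta=B_r(\ell_p,\ell_p)$.*

**Remark.** Passing to $p$-th powers before separating is the device behind the factorization theorems of Maurey [M] and Krivine [K]. Here we apply it to (1), with one test vector for each row. The analytic function at the end of the proof is Calderón's [Ca].

**Proof of Theorem 1.** Let $\|a\|_r\le1$, and let $h\ge0$ be a finitely supported matrix. Apply (1) to the vectors $x_i=(\overline{\operatorname{sgn}a_{ij}}\;h_{ij}^{1/p})_j$, and keep only the $i$-th coordinate of $ax_i$. This gives
$$\sum_i\Big(\sum_j|a_{ij}|\,h_{ij}^{1/p}\Big)^p\le\sum_j\max_i|h_{ij}|.$$
The right side is a norm. The left side is superadditive, by Minkowski's inequality for the exponent $1/p<1$. So (HB) provides a matrix $r$ such that, for all such $h$,
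$$\sum_i\Big(\sum_j|a_{ij}|\,h_{ij}^{1/p}\Big)^p\le\sum_{i,j}r_{ij}h_{ij}\le\sum_j\max_ih_{ij}. \tag{4}$$
The first inequality shows that $r_{ij}\ge|a_{ij}|^p$, and the second that $\|r\|_{A_1}\le1$. Define $w\ge0$ by
$$|a_{ij}|=w_{ij}^{1-\theta}r_{ij}^\theta,$$
with $w_{ij}=0$ when $a_{ij}=0$. In (4), take $h_{ij}=w_{ij}/r_{ij}$ (with $0/0=0$) at finitely many places of one row, and $h=0$ elsewhere. At those places
$$|a_{ij}|h_{ij}^{1/p}=w_{ij}=r_{ij}h_{ij}.$$
Hence the sum $s$ of these $w_{ij}$ satisfies $s^p\le s$, that is, $s\le1$. Thus $\|w\|_{A_0}\le1$, and $a$ is in the unit ball of $A_0^{1-\theta}A_1^\theta$.

Now suppose that $|a|\le w^{1-\theta}r^\theta$ with $w,r\ge0$ in the unit balls of $A_0,A_1$. Put, entry by entry,
$$F(z)=a\,(r/w)^{z-\theta},\qquad G(z)=\int_\theta^zF(\zeta)\,d\zeta, \tag{5}$$
with $F(z)=0$ where $wr=0$. Then $F(\theta)=a$ and
$$|F(z)|\le w^{1-\operatorname{Re}z}\,r^{\operatorname{Re}z}\le w+r. \tag{6}$$
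So $G$ is Lipschitz on the closed strip, and analytic inside by Cauchy's estimates, for the norm $\inf\{c:|b|\le c(w+r)\}$. The norm of $A_0+A_1$ is at most twice this one. Moreover, (6) gives
$$|G(is)-G(it)|\le|s-t|\,w,\qquad|G(1+is)-G(1+it)|\le|s-t|\,r. \tag{7}$$
Therefore $\|a\|_{(A_0,A_1)^\theta}\le1$. Together with (3), this proves (ii).

The same argument applies to $n\times n$ matrices. In that case $e^{\varepsilon(z-\theta)^2}F(z)$ is admissible for the lower method for every $\varepsilon>0$, so $\|a\|_{(A_0^n,A_1^n)_\theta}\le\|a\|_r$. Since the norm of the lower method dominates that of the upper one, (3) gives (i). ∎

The general case can be proved in the same way, without discretization.

**Theorem 2** ([P1])**.** *For arbitrary measure spaces we have isometrically*
$$X_0^{1-\theta}X_1^\theta=(X_0,X_1)^\theta=B_r(L_p(\mu),L_p(\nu)).$$

The role of (4) is played by the next lemma. Its proof is no longer for a subspace than for the whole space.

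**Lemma 3.** *Let $1\le p<\infty$, let $S\subset L_p(\mu)$ be a subspace and let $u\colon S\to L_p(\nu)$ be linear. Then $\|u\|_r\le1$ if and only if there is a positive contraction $R\colon L_1(\mu)\to L_1(\nu)$ such that*
$$|ux|^p\le R(|x|^p)\qquad(x\in S). \tag{8}$$

**Remark.** For $p=1$ this is a reformulation of Lévy's theorem [Lé]. For $p>1$ it could be recovered by combining the two theorems of [P1]; our point is to prove it first and deduce them from it. The splitting of a linear form in the proof is in the spirit of Strassen's disintegration theorem [St].

**Proof of Lemma 3.** If (8) holds, then $\max|ux_k|^p\le R(\max|x_k|^p)$, and integration gives $\|u\|_r\le1$.

Conversely, assume $\|u\|_r\le1$. For $0\le h\in L_1(\mu)$ put
$$Q(h)=\sup\{|ux|^p:\ x\in S,\ |x|^p\le h\}.$$
By (1), the finite suprema have integral at most $\|h\|$. So this lattice supremum exists in $L_1(\nu)$, and $\|Q(h)\|\le\|h\|$. The map $Q$ is increasing and positively homogeneous.

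It is also superadditive. Indeed, if $|x|^p\le h$, $|y|^p\le k$ and $\|(\alpha,\beta)\|_{p'}\le1$, then $|\alpha x+\beta y|^p\le h+k$, so $|\alpha ux+\beta uy|^p\le Q(h+k)$. Taking the supremum over $(\alpha,\beta)$ gives $|ux|^p+|uy|^p\le Q(h+k)$.

Let $V$ be the vector lattice of step functions $v=\sum1_{B_i}h_i$, where $(B_i)$ is a finite partition of $\Omega'$ into nonempty measurable sets and the $h_i\in L_1(\mu)$ are real. Put
$$N(v)=\big\|\max_i|h_i|\big\|,\qquad\Phi(v)=\sum_i\int_{B_i}Q(h_i)\,d\nu\quad(v\ge0).$$
Then $\Phi(v)\le\int Q(\max h_i)\,d\nu\le N(v)$. Let $\ell$ be given by (HB), and put $m_h(B)=\ell(1_Bh)$. This is finitely additive in $B$ and linear in $h$. For $h\ge0$ it satisfies
$$m_h\ge Q(h)\,\nu,\qquad m_h(\Omega')\le\|h\|.$$
In the lattice of bounded finitely additive measures, $L_1(\nu)$ is a band, so it is the range of a positive contractive projection $\pi$ (take the countably additive, absolutely continuous part). Put $Rh=\pi(m_h)$. Then $R$ is a positive contraction with $Rh\ge Q(h)$ for $h\ge0$, which gives (8). ∎

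We also use two textbook facts, due to Riesz–Kantorovich and to Kakutani (see [MN, §§1.3 and 2.1]).

(a) The order bounded linear maps from a vector lattice into a Dedekind complete one form a Dedekind complete vector lattice. A family $(U_\lambda)$ has a supremum as soon as, for each $x\ge0$, the finite sums $\sum U_{\lambda_k}x_k$ with $x_k\ge0$, $\sum x_k=x$ are bounded above. The supremum of these sums is then its value at $x$.

(b) In a Dedekind complete vector lattice, the ideal generated by an element $e>0$ is lattice isomorphic to some $C(K)$, $K$ compact, with $e$ corresponding to $1$.

**Proof of Theorem 2.** Suppose first that (2) holds with $c=1$. For $x=\sum c_k1_{D_k}\in\mathcal E$, with the $D_k$ disjoint, Hölder's inequality gives
$$|Tx|\le\sum_k(W1_{D_k})^{1-\theta}\big(|c_k|^pR1_{D_k}\big)^\theta\le\big(R(|x|^p)\big)^\theta.$$
Hence $\|T\|_r\le1$. In view of (3), it remains to show that every $T\ne0$ with $\|T\|_r\le1$ lies in the unit balls of the first two spaces.

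Let $R$ be given by Lemma 3. Let $M$ be the Dedekind complete lattice of real functions in $L_1(\nu)+L_\infty(\nu)$ with $\sigma$-finite support. We work in the lattice of order bounded maps from the real part of $\mathcal E$ to $M$. It contains $R$ and, by (8), the maps $\operatorname{Re}(\lambda T)$. Define $W$ by
$$(1-\theta)W=\sup_{\lambda\in\mathbb C}\big[\operatorname{Re}(\lambda T)-\theta|\lambda|^pR\big]. \tag{9}$$
(For matrices this is the $w$ of Theorem 1.) To see that $W$ exists, let $x=\sum x_k\le1$ with $x_k\ge0$, and let $\xi=\sum\lambda_kx_k$. By convexity $|\xi|^p\le\sum|\lambda_k|^px_k$. So by (8),
$$\sum_k\big[\operatorname{Re}(\lambda_kTx_k)-\theta|\lambda_k|^pRx_k\big]\le|T\xi|-\theta|T\xi|^p\le(1-\theta)\,1_{\{Rx>0\}}.$$
In the last step we used that $t-\theta t^p\le1-\theta$ for $t\ge0$, and that $T\xi$ vanishes wherever $Rx$ does. By (a), $W$ exists and is a positive contraction in $X_0$.

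For numbers $a\in\mathbb C$ and $w,r\ge0$ we have
$$\operatorname{Re}(\lambda a)\le(1-\theta)w+\theta|\lambda|^pr\ \text{ for all }\lambda\quad\Longrightarrow\quad|a|\le w^{1-\theta}r^\theta. \tag{10}$$
To see this, take $|\lambda|=(w/r)^\theta$, or pass to a limit if $wr=0$. Thus (9), used for a countable dense set of $\lambda$, gives (2) with $c=1$. So $T$ is in the unit ball of $X_0^{1-\theta}X_1^\theta$.

Finally, use (b) to identify the complexified ideal generated by $W+R$ with $C(K)$. It contains $T$, by (9). Let $a,w,r$ be the functions corresponding to $T,W,R$. Then $w+r=1$, and $|a|\le w^{1-\theta}r^\theta$ by (9) and (10).

If $f\in C(K)$ and $|f|\le w$, the corresponding operator $U$ satisfies $\operatorname{Re}(\lambda U)\le W$ for $|\lambda|=1$. Hence $|Ux|\le W|x|$ on $\mathcal E$, and $\|U\|_{X_0}\le1$. Likewise $|f|\le r$ implies $\|U\|_{X_1}\le1$. Writing $f=fw+fr$, we see that $C(K)$ embeds continuously in $X_0+X_1$.

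Now define $F$ and $G$ by (5), pointwise on $K$. By (6), $F(z)\in C(K)$ for $0<\operatorname{Re}z<1$. As before, $G$ is analytic inside the strip and Lipschitz on the closed strip for the uniform norm, so all its values lie in $C(K)$. It satisfies (7) and $G'(\theta)=a$. Therefore $\|T\|_{(X_0,X_1)^\theta}\le1$. ∎

We turn to the extension theorem, which goes back to Lévy [Lé] for $L_1$-spaces. The proof in [P1] reduces to a finite dimensional range by ultraproducts, and then constructs a predual of the space of regular operators (see [P2] and [ST] for later versions). With Lemma 3 neither step is needed. As in [P1], the $p$-convexity and $p$-concavity constants are understood to be $1$. Scalars may now be real or complex.

**Theorem 4** ([P1])**.** *Let $1\le p\le\infty$. Let $\Lambda$ be a $p$-convex and $L$ a $p$-concave Banach lattice. If $p=\infty$, assume also that there is a projection $P\colon L^{**}\to L$ with $\|P\|_r\le1$. Then any regular $u\colon S\to L$, defined on a subspace $S\subset\Lambda$, has an extension $\tilde u\colon\Lambda\to L$ with $\|\tilde u\|_r=\|u\|_r$.*

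**Proof.** We use Kantorovich's form of the Hahn–Banach theorem ([MN, §1.5]): if $\sigma$ is a seminorm on $\Lambda$ with values in a Dedekind complete lattice, and $|ux|\le\sigma(x)$ on $S$, then $u$ has a linear extension with $|\tilde ux|\le\sigma(x)$ on $\Lambda$. In the complex case, extend $\operatorname{Re}u$ to a real linear $v\le\sigma$ and put $\tilde ux=v(x)-iv(ix)$. We may assume $\|u\|_r=1$.

Let first $p<\infty$, $\Lambda=L_p(\mu)$ and $L=L_p(\nu)$. Take $R$ from Lemma 3 and put
$$\sigma(x)=\big(R(|x|^p)\big)^{1/p}.$$
This is subadditive: apply $R$ to $|x+y|^p\le s^{1-p}|x|^p+(1-s)^{1-p}|y|^p$ and minimize over rational $s\in(0,1)$. The resulting extension satisfies (8) on all of $\Lambda$, so $\|\tilde u\|_r\le1$.

For general lattices we use the $p$-concavification $E_{(p)}$ of a Banach lattice $E$ (see [LT, §1.d]). This is the real vector lattice whose positive elements are the formal powers $|x|^p$, $x\in E$, and we write $\|\,|x|^p\|=\|x\|^p$. The $p$-convexity of $\Lambda$ says that this defines a lattice norm on $\Lambda_{(p)}$. Nothing else about $L_1(\mu)$ was used in Lemma 3 or in the preceding paragraph. So both hold with $\Lambda,\Lambda_{(p)}$ in place of $L_p(\mu),L_1(\mu)$, and the theorem is proved for $L=L_p(\nu)$.

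A general $p$-concave $L$, $p<\infty$, reduces to this case by Krivine's argument [K]. The function $\Phi(k)=\|k\|$ is superadditive on the positive cone of $L_{(p)}$. In particular $\|z-y\|^p\le\|z\|^p-\|y\|^p$ for $0\le y\le z$ in $L$, so norm bounded increasing nets in $L_+$ converge. Hence the formula for $Q$ in Lemma 3 defines a superadditive, positively homogeneous map into $L_{(p)}$, with $\|Q(h)\|\le\|h\|$. Put
$$N(k)=\inf\{\|h\|:\ |k|\le Q(h)\}.$$
On the ideal $V\subset L_{(p)}$ where it is finite, $N$ is a seminorm which dominates $\Phi$. Let $\ell$ be given by (HB). Then $\ell(|y|^p)^{1/p}$ is a lattice norm on $J=\{y\in L:|y|^p\in V\}$. It dominates the norm of $L$, and its $p$-th power is additive on disjoint elements. By the characterization of abstract $L_p$-spaces ([LT, Theorem 1.b.2]), the completion of $J$ is some $L_p(\nu)$. The inclusion $J\subset L$ extends to a positive contraction $j\colon L_p(\nu)\to L$. Since $uS\subset J$ and
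$$\ell\big(\max|ux_k|^p\big)\le N\big(\max|ux_k|^p\big)\le\big\|\max|x_k|\big\|^p,$$
the map $u$ has regular norm at most $1$ into $L_p(\nu)$. We extend it as such and compose with $j$.

Finally let $p=\infty$. The elements $\max|ux_k|$, with the $x_k$ in the unit ball of $S$, form an increasing net in the unit ball of $L$. Let $e\in L^{**}$ be its weak-$*$ limit. We extend $u$ to a map into $L^{**}$ dominated by $\sigma(x)=\|x\|\,e$. This map has regular norm at most $1$, and we compose it with $P$. ∎

**Remark.** For $\|a\|_r<1$, the converse of Schur's test gives more than Theorem 1 requires, namely a factorization in which $r_{ij}/w_{ij}$ has the form $\beta_i/\alpha_j$. The present proof does not produce such weights. Dropping that requirement is what allows an arbitrary solution $r$ of (4) to be used.
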